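\documentclass[aps,prc,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\allowdisplaybreaks

\begin{document}

\title{Reaction $e^+e^-\to\bar DD$ and $1D$ charmonium mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the reaction $e^+e^-\to\bar DD$ to all orders in the coupling of charmonium to $D$ and $D^*$ mesons, leaving the wave functions and the pair creation strength unspecified. At leading order, heavy quark spin symmetry puts a zero of the cross section at $[5M_{\psi_2(3823)}-2M_{\psi_3(3842)}]/3=3811$ MeV, with no fitted parameter and no need for a state near 3.9 GeV. The BESIII cross section vanishes within errors at 3808 MeV. The zero also gives the $\psi(2S)-\psi(3770)$ mixing angle in terms of masses and leptonic widths, without the usual twofold ambiguity. With estimated corrections we find $|\theta|=(16\pm4)^\circ$.
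\end{abstract}

\maketitle

\section{Introduction}
The $e^+e^-\to\bar DD$ cross section has a deep dip between the $\psi(3770)$ peak and the enhancement around 3.9 GeV known as the $X(3900)$ or $G(3900)$ \cite{Belle,BaBar,BESIII}. At 3807.65 MeV BESIII finds $0.11\pm7.95$ pb for $D^+D^-$ and $4.03\pm14.2$ pb for $\bar D^0D^0$ (Ref.~\cite{BESIII}, as quoted in Ref.~\cite{Lichard}), against several nb at the peak. Achasov and Shestakov \cite{AS} noticed that two mesons mixed by $\bar DD$ loops give an amplitude with a real numerator, which can vanish, and their fit put the zero at 3818 MeV. Cao and Lenske \cite{Cao} treated the dip as a Fano effect \cite{Fano}. Coupled-channel analyses \cite{Du,Husken,Nakamura,Ye,Salnikov} now describe the whole region, though they differ on whether the $X(3900)$ is a pole. In all these works the position of the dip is fitted.

The $\psi(2S)-\psi(3770)$ mixing angle $\theta$ is usually taken from the two leptonic widths. This requires a model for the annihilation of the $1D$ state and has two solutions, near $12^\circ$ and $-27^\circ$ \cite{Rosner}. Radiative decays, combined with model overlap integrals, prefer the first \cite{Rosner,CLEO}, and a recent relativistic calculation gives $7.9^\circ$ \cite{Ke}. The $\bar DD$ lineshape was used to study the mixing in Ref.~\cite{Zhang}. Limphirat {\it et al.} \cite{Limphirat} used it to select $10.7^\circ$ over $-27.6^\circ$ in the $^3P_0$ model, with Gaussian wave functions and free phases between the resonances. They needed a state near 3.9 GeV to reproduce the lineshape.

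Meson loops induce neither spin splittings nor $S$-$D$ mixing if the $D$ and $D^*$ are degenerate \cite{Barnes}. The effect of the $D^*-D$ mass difference has been computed in the Cornell model \cite{Cornell,ELQ} and discussed as an expansion in that difference \cite{Voloshin,Burns}.

In this work the mass difference is kept to all orders. We will show that the induced tensor force and $S$-$D$ mixing act entirely through the $\bar DD$ vertex, even when they come from $D^*$ loops, and therefore drop out of the position of the zero. The zero then obeys the Land\'e interval rule with the $\psi_2(3823)$ and $\psi_3(3842)$, and yields a formula for $\theta$ which contains no wave function. To our knowledge both relations are new.

\section{$e^+e^-\to\bar DD$ in coupled-channel quark model}
We consider the two-step process, in which the photon creates a $\bar cc$ state $|\gamma\rangle$ and an operator $V$ then creates a light quark pair. Let $H_c$ be the $\bar cc$ Hamiltonian and $H_m$ that of the $\bar D^{(*)}D^{(*)}$ pairs. To all orders in $V$, the transition amplitude at energy $E$ is
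\begin{align}\label{T}
T&=\langle\bar DD|V\,[E-H_c-\Sigma(E)]^{-1}|\gamma\rangle,\nonumber\\
\Sigma&=V^\dagger GV,\qquad G=(E-H_m+i0)^{-1},
\end{align}
where $\langle\bar DD|$ is an outgoing eigenstate of $H_m$. The model is defined by two assumptions.

(a) $V$ conserves angular momentum and parity and does not act on the $c$ and $\bar c$ spins, and the $D$ and $D^*$ have the same spatial wave function. Vertices of this kind include those of the $^3P_0$ and Cornell models.

(b) $H_m$ depends on the quark spins only through the number $N=0,1,2$ of vector mesons. This allows the physical masses, the Coulomb force, and any central potential in each channel, including one which makes a $\bar DD^*$ resonance.

By (b) we have $G=\sum_NG_NP_N$, where $P_N$ projects on a given $N$ and the scalar operators $G_N$ act only on the relative motion and the light flavor. This can be rewritten as
\begin{align}\label{G}
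G&=2G_1-G_2+(G_2-G_1)N+\tilde GP_0,\nonumber\\
\tilde G&=G_0-2G_1+G_2,
\end{align}
as one checks by setting $N=0,1,2$. The product of the two quark spins in a meson is $-3/4$ for the $D$ and $1/4$ for the $D^*$, so that
\begin{equation}
N=\tfrac32+\vec s_c\cdot\vec s_{\bar q}+\vec s_{\bar c}\cdot\vec s_q .
\end{equation}
By (a) the heavy spins commute with $V$. Between spin-triplet $\bar cc$ states each of them equals $\vec S/2$, with $\vec S$ the total $\bar cc$ spin. Hence
\begin{equation}\label{Sigma}
\Sigma=U+\vec S\cdot\vec W+V^\dagger\tilde GP_0V
\end{equation}
with
\begin{align}
U&=\tfrac12V^\dagger(G_1+G_2)V,\nonumber\\
\vec W&=\tfrac12V^\dagger(G_2-G_1)(\vec s_q+\vec s_{\bar q})V .
\end{align}
Here $U$ is a scalar and $\vec W$ an axial vector, and both act only on the orbital motion of the $\bar cc$ pair. By the Wigner-Eckart theorem $\vec W$ vanishes for $L=0$, cannot connect $L=0$ with $L=2$, and is $\vec L$ times a radial operator for $L=2$. The first two terms of eq.~(\ref{Sigma}) are thus a central and a spin-orbit force. The last term contains only the $\bar DD$ vertex $P_0V$. Equation (\ref{Sigma}) is exact under (a) and (b).

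It can be checked against Table II of Ref.~\cite{ELQ}. For the $^3D_J$ states with $J=1,2,3$, the weights of $(G_0,G_1,G_2)$ in the $P$-wave loops are $(\frac23,\frac23,\frac4{15})$, $(0,\frac65,\frac25)$ and $(0,0,\frac85)$. Once $\frac23\tilde G$ is removed for $J=1$, the weights of $G_1$ are $2,\frac65,0$ and those of $G_2$ are $-\frac25,\frac25,\frac85$. Both sets are linear in $\langle\vec L\cdot\vec S\rangle=-3,-1,2$.

We first derive the zero at leading order, by which we mean the following four approximations. Each is examined afterwards.

(i) The photon couples only to $S$-wave $\bar cc$ states.

(ii) The tensor force in $H_c$ is neglected. So is the last term of eq.~(\ref{Sigma}) for the $\psi_3$, where the $\bar DD$ pair is in an $F$ wave.

(iii) The $1D$ multiplet has one radial wave function, in which $U$ and $\vec W$ are constant between 3.80 and 3.85 GeV.

(iv) The vertices of the vector states to $\bar DD$ have a common momentum dependence, $P_0V=|w\rangle\langle v|$. The $P$-wave function $w$ and the couplings $\langle v|\psi_i\rangle$ are arbitrary, as is the number of states $\psi_i$.

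Let $h=H_c+U+\vec S\cdot\vec W$, which conserves $L$ and is Hermitian below the $\bar DD^*$ threshold. By (iv) the last term of eq.~(\ref{Sigma}) is $\Pi|v\rangle\langle v|$ with $\Pi=\langle w|\tilde G|w\rangle$. The vector $|\psi\rangle=[E-H_c-\Sigma]^{-1}|\gamma\rangle$ then satisfies
\begin{equation}
|\psi\rangle=(E-h)^{-1}\left[\,|\gamma\rangle+\Pi|v\rangle\langle v|\psi\rangle\right].
\end{equation}
Projecting on $\langle v|$, we obtain
\begin{equation}\label{T2}
T=\langle\bar DD|w\rangle\,
\frac{\langle v|(E-h)^{-1}|\gamma\rangle}{1-\Pi\,\langle v|(E-h)^{-1}|v\rangle}.
\end{equation}

Let $\epsilon$ be the $1^3D_1$ level of $h$, lying between the $\bar DD$ and $\bar DD^*$ thresholds. The denominator of eq.~(\ref{T2}) has a pole at $E=\epsilon$, since this level couples to $\bar DD$ and ${\rm Im}\,\Pi\ne0$ there. The numerator has no such pole, since by (i) it involves only $S$ waves. The amplitude therefore vanishes at $E_0=\epsilon$. Other vector states, such as a $3S$ meson at 3.9 GeV, add terms which are regular at $\epsilon$ and do not move the zero. It is also the same for $\bar D^0D^0$ and $D^+D^-$.

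The $1D$ matrix elements of $h$ have the form $\Phi_J=\bar\Phi+\langle\vec L\cdot\vec S\rangle\,\xi$, so that
\begin{equation}\label{Lande}
3\Phi_1-5\Phi_2+2\Phi_3=0 .
\end{equation}
A $2^{--}$ state cannot couple to $\bar DD$, so the $\psi_2$ mass is $M_2=\Phi_2$. By (ii) the $\psi_3$ mass is $M_3=\Phi_3$, while $\epsilon=\Phi_1$. With $M_2=3823.5$ MeV and $M_3=3842.7$ MeV \cite{PDG} we arrive at
\begin{equation}\label{rule}
E_0=\frac{5M_2-2M_3}{3}=3810.7\ {\rm MeV}.
\end{equation}
The $\psi(3770)$ itself lies about 30 MeV lower. Unlike the zero, its position depends on $\Pi$.

To relax (ii) and (iii), let the $\Phi_J$ depend on energy and include the omitted terms, and write the right-hand side of eq.~(\ref{Lande}) as $3\tau$ at $E=M_2$. Define $Z_J$ by
\begin{align}
\Phi_1(M_2)-M_2&=(\epsilon-M_2)/Z_1,\nonumber\\
\Phi_3(M_2)-M_2&=(M_3-M_2)/Z_3 .
\end{align}
Then $1-1/Z_J$ is the mean slope of $\Phi_J$, so $Z_J$ is an averaged $\bar cc$ probability. Since $\Phi_2(M_2)=M_2$, substitution gives
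\begin{equation}\label{eps}
\epsilon=M_2-\frac{2Z_1}{3Z_3}(M_3-M_2)+Z_1\tau .
\end{equation}

Published results indicate the size of these corrections. The $1D$ masses 3785, 3800 and 3806 MeV of the nonrelativistic model of Ref.~\cite{BGS} give $\tau=-11$ MeV for the one-gluon tensor force. The probabilities 0.576 and 0.667 of Ref.~\cite{ELQ} for $J=2$ and 3, with $1/Z_J$ linear in $\langle\vec L\cdot\vec S\rangle$, give $Z_1=0.53$. Table \ref{tab1} lists $\epsilon$ with each correction switched on or off. From here on $|2S\rangle$ and $|1D\rangle$ denote the eigenstates of $h$, which include any small mixing by the tensor force.

To relax (iv), keep these two states with different vertices $a(k)$ and $d(k)$, and take free mesons with a common reduced mass $\mu$ and $D^*-D$ splitting $\Delta$. Inverting the $2\times2$ matrix in eq.~(\ref{T}) gives the numerator $a(k_E)(E-\Phi_1-\delta)$, where $k_E$ is the on-shell momentum and
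\begin{equation}
\delta=\int k^2dk\,\tilde G(k)\,d(k)\left[d(k)-\frac{d(k_E)}{a(k_E)}a(k)\right].
\end{equation}
The bracket vanishes at the pole of $\tilde G$. Hence $\delta$ is real, and the zero is shifted but not filled in.

With $u=(k_E^2-k^2)/2\mu$ we have $G_N=1/(u-N\Delta)$ and $u\tilde G=2\Delta(G_2-G_1)$. For $a/d\propto1+\eta(k^2-k_E^2)$ it follows that
\begin{equation}
\delta=4\mu\Delta\,\eta I,\qquad I=\int k^2dk\,d^2(G_2-G_1).
\end{equation}
By the weights quoted above, the $P$-wave loops contribute $\frac95I$ to $\Phi_3-\Phi_2$. If this is of the size of $M_3-M_2$, then $\delta\approx6\ {\rm MeV}\times\eta\,{\rm GeV}^2$. The $2S$ and $1D$ amplitudes of Ref.~\cite{Limphirat} differ in shape by the factors $1-0.51k^2$ and $1-0.66k^2$, with $k$ in GeV. They give $\eta\approx0.2$ GeV$^{-2}$ and a shift of about 1 MeV.

We now drop (i), which leads to the mixing angle. Let the two states have arbitrary leptonic amplitudes $f_S,f_D$, couplings $a,d$ and energies $\epsilon_S,\epsilon$, with constant $Z$ factors absorbed in their normalization. By eq.~(\ref{T2}) the zero satisfies
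\begin{equation}\label{zero}
\frac{af_S}{E_0-\epsilon_S}+\frac{df_D}{E_0-\epsilon}=0 .
\end{equation}
At the complex $\psi(3770)$ pole $z$, the two components of the state are proportional to $a/(z-\epsilon_S)$ and $d/(z-\epsilon)$. The ratio of the $1D$ to the $2S$ contribution to its leptonic amplitude is therefore
\begin{equation}\label{ratio}
\frac{(E_0-\epsilon)(z-\epsilon_S)}{(E_0-\epsilon_S)(\epsilon-z)}
\end{equation}
for any function $\Pi(E)$. The distance $E_0-\epsilon$ thus measures the quantity which is usually taken from a model.

A description by one real angle,
\begin{align}\label{mix}
|\psi'\rangle&=\cos\theta\,|2S\rangle-\sin\theta\,|1D\rangle,\nonumber\\
|\psi''\rangle&=\sin\theta\,|2S\rangle+\cos\theta\,|1D\rangle,
\end{align}
with $\psi'=\psi(2S)$ and $\psi''=\psi(3770)$, amounts to treating ${\cal M}=h+{\rm Re}\,\Pi\,|v\rangle\langle v|$ as a constant matrix. Its eigenstates have masses $M',M''$, leptonic amplitudes $f',f''$ and $\bar DD$ couplings $g',g''$. We project the identity $({\cal M}-\epsilon)|1D\rangle=d\,{\rm Re}\,\Pi\,|v\rangle$ on the two eigenstates and divide, which gives
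\begin{equation}
\frac{g'}{g''}=-\tan\theta\,\frac{\epsilon-M'}{\epsilon-M''}.
\end{equation}
Equation (\ref{T2}) also holds with $h$ replaced by ${\cal M}$ and $\Pi$ by $i\,{\rm Im}\,\Pi$. Its numerator then vanishes at $E_0$ if
\begin{equation}
\frac{g'}{g''}=-\frac{f''}{f'}R,\qquad R=\frac{E_0-M'}{E_0-M''}.
\end{equation}
Equating the two expressions, we obtain
\begin{equation}\label{angle}
\tan\theta=\frac{f''}{f'}\,X,\qquad
X=\frac{(E_0-M')(\epsilon-M'')}{(E_0-M'')(\epsilon-M')},
\end{equation}
where $|f''/f'|=(M''/M')(\Gamma''_{ee}/\Gamma'_{ee})^{1/2}$. The wave functions, the pair creation strength and $f_D$ have all disappeared. The sign of $\theta$ depends on the phase chosen for $|1D\rangle$, and $|\theta|$ is unique.

The same form of eq.~(\ref{T2}) gives the cross section,
\begin{align}\label{cross}
\sigma&=\frac{3\pi}{E^2}\,\frac{\Gamma''_{ee}\Gamma(E)}{1+K^2}
\left[\frac1{E-M''}-\frac R{E-M'}\right]^2,\nonumber\\
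K&=\frac{\Gamma(E)}2\left[\frac1{E-M''}+\frac{(Rf''/f')^2}{E-M'}\right],
\end{align}
where $\Gamma(E)$ is the $\bar DD$ width of the $\psi(3770)$. It contains no free phase.

As inputs we use $M'=3686.1$ MeV and $\Gamma'_{ee}=2.33$ keV \cite{PDG}. From Ref.~\cite{Shamov}, which includes the interference with the $\psi(2S)$, we take $M''=3779.8$ MeV, $\Gamma(M'')=25.8$ MeV and $\Gamma''_{ee}=196\pm18$ eV. Then $|f''/f'|=0.297$, and $\Gamma\propto k_E^3$ gives $\Gamma=53$ MeV at the BESIII point. At that point eq.~(\ref{cross}) gives 84, 26 and 21 pb for $E_0=3800$, 3803 and 3813 MeV, while the measured sum of the two channels is $4\pm16$ pb. We therefore take
\begin{equation}\label{E0}
E_0=3808\pm5\ {\rm MeV},
\end{equation}
in agreement with eq.~(\ref{rule}).

\begin{table}[t]
\caption{The level $\epsilon$ from eq.~(\ref{eps}), and $X$ and $|\theta|$ from eq.~(\ref{angle}) with $E_0=3808$ MeV. The last column is the zero required by the solution $\theta=-27.6^\circ$. Energies are in MeV.}\label{tab1}
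\begin{center}
\begin{tabular}{cccccc}
\hline\hline
$\tau$ & $Z_1,\ Z_3$ & $\epsilon$ & $X$ & $|\theta|$ & $E_0(-27.6^\circ)$\\
\hline
0 & 1, 1 & 3810.7 & 1.07 & $17.7^\circ$ & 3798\\
$-11$ & 1, 1 & 3799.7 & 0.76 & $12.7^\circ$ & 3792\\
0 & 0.53, 0.67 & 3813.4 & 1.14 & $18.7^\circ$ & 3800\\
$-11$ & 0.53, 0.67 & 3807.6 & 0.99 & $16.4^\circ$ & 3797\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The angles in Table \ref{tab1} span $(15.7\pm3.0)^\circ$. The errors of $E_0$ and $\Gamma''_{ee}$ contribute $2.1^\circ$ and $0.7^\circ$, and adding in quadrature gives
\begin{equation}\label{result}
|\theta|=(16\pm4)^\circ .
\end{equation}
This error is an estimate. It does not cover the energy dependence of ${\rm Re}\,\Pi$, or contributions to $\tau$ beyond the range of the table.

The two solutions of the leptonic fit are $\theta=\pm\theta_0-\theta_D$, with $\tan\theta_0=|f''/f'|$ and $\tan\theta_D=f_D/f_S$. Those of Ref.~\cite{Limphirat} correspond to $\theta_0=19.15^\circ$, and so to $X=0.54$ for $10.7^\circ$ and $X=1.51$ for $-27.6^\circ$. The second puts the zero at or below 3800 MeV in every row of the table. The cross section at the BESIII point would then exceed 80 pb, about five standard deviations too high. To reach the range (\ref{E0}) this solution needs $\epsilon\gtrsim3820$ MeV, that is, a positive $\tau$, opposite in sign to one-gluon exchange. The first solution needs $\epsilon\lesssim3795$ MeV, which corresponds to a negative $\tau$ larger in size than that of Ref.~\cite{BGS}.

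Finally, we replace (b) by spin-dependent forces between the mesons, using the $P$-wave contact theory of Refs.~\cite{Du,Ye} in the nonstrange isoscalar channels. The $G_N$ are now numbers, and the interaction is diagonal in the basis $\alpha=(Sj)=01,10,11,12$ of heavy spin and light angular momentum. Its elements $C_\alpha(E)$ are arbitrary, and charmonia appear as poles of $C_{10}$ and $C_{12}$. In this basis the $1^{--}$ $\bar DD$ and $\bar DD^*$ channels are \cite{Ye}
\begin{align}
p&=\left(\tfrac12,\ \tfrac1{2\sqrt3},\ -\tfrac12,\ \tfrac12\sqrt{\tfrac53}\right),\nonumber\\
n&=\left(0,\ -\tfrac1{\sqrt3},\ \tfrac12,\ \tfrac12\sqrt{\tfrac53}\right).
\end{align}

The production amplitudes obey $F=F_0+CGF$, where by (i) $F_0$ has only a $10$ component. At the zero $p\cdot F=0$, so $GF=G_2F+\beta n\,(n\cdot F)$ with $\beta=G_1-G_2$. For $\alpha\ne10$ this gives
\begin{equation}
F_\alpha=\beta t_\alpha n_\alpha\,(n\cdot F),\qquad t_\alpha=(C_\alpha^{-1}-G_2)^{-1}.
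\end{equation}
Here $n\cdot F\neq0$, since otherwise $F$ would vanish altogether. The vector $n+2p$ has no $10$ component and $n\cdot F=(n+2p)\cdot F$. The condition for the zero is therefore
\begin{equation}\label{c1}
1=\beta\left(\tfrac54t_{12}-\tfrac14t_{11}\right).
\end{equation}
For $2^{--}$ only $11$ and $12$ occur, and the $\bar DD^*$ channel has weights $\frac14$ and $\frac34$ in them. The $\psi_2$ mass thus satisfies
\begin{equation}\label{c2}
1=\beta\left(\tfrac34t_{12}+\tfrac14t_{11}\right).
\end{equation}

The $3^{--}$ channel is pure $12$ and pure $\bar D^*D^*$, so the $\psi_3$ is a pole of $t_{12}$. Write $t_{12}=t+\zeta/(E-M_3)$, and take $t$, $\zeta$, $t_{11}$ and $\beta$ constant between $E_0$ and $M_3$. Equations (\ref{c1}) and (\ref{c2}) become
\begin{align}
\tfrac54\beta\zeta&=(E_0-M_3)(1-\beta t)(1+q),\nonumber\\
\tfrac34\beta\zeta&=(M_2-M_3)(1-\beta t)(1-q),
\end{align}
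with $q=\beta(t_{11}-t)/[4(1-\beta t)]$. Their ratio is
\begin{equation}\label{q}
\frac{M_3-E_0}{M_3-M_2}=\frac53\,\frac{1-q}{1+q}.
\end{equation}
The forces $C_{01}$ and $C_{10}$, and with them all $S$-wave charmonia, have dropped out. Only the difference between the nonresonant forces for $j=1$ and $j=2$ remains, and $q=0$ gives eq.~(\ref{rule}) again. If the other corrections are ignored, eq.~(\ref{E0}) gives $q=-0.04\pm0.07$.

\section{Discussion and Conclusions}
The reaction $e^+e^-\to\bar DD$ below the $\bar DD^*$ threshold has been treated to all orders in the charmed meson loops. The spin structure of the loops ties the zero of the cross section to two narrow mesons which do not appear in the reaction. The leading-order position is 3811 MeV, and the data give $3808\pm5$ MeV. This agreement is closer than the approximations guarantee, since the tensor force and the direct annihilation of the $1D$ state can each move the zero by 10 MeV or more.

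The zero replaces the choice between two model-dependent mixing angles by the single value of eq.~(\ref{angle}). For all the corrections in Table \ref{tab1} the solution near $-27^\circ$ conflicts with the BESIII measurement. The solution near $11^\circ$ lies just below our range. Since $E_0$ is close to $\epsilon$, eq.~(\ref{ratio}) indicates that the leptonic amplitude of the $\psi(3770)$ comes mainly from the $2S$ admixture induced by the loops.

No $X(3900)$ is needed to produce the dip. Above the dip eq.~(\ref{cross}) rises again without such a state, reaching 0.3 to 0.4 nb at 3.87 GeV for any $\Gamma(E)$ between 50 and 200 MeV. Part of the low-energy side of the enhancement is thus due to known mesons. We have not calculated the height of the peak, which lies above the $\bar DD^*$ threshold, and we do not decide whether there is a pole near 3.9 GeV. A contact model which generates one from meson forces must, however, respect eqs.~(\ref{c1}) and (\ref{c2}).

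A scan between 3.80 and 3.82 GeV would test that the $\bar D^0D^0$ and $D^+D^-$ cross sections vanish at the same energy, although their thresholds differ by nearly 10 MeV. It would also remove the main experimental error in the mixing angle.

\end{document}
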